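\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Def}[Lem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\am}{\mathfrak{a}}
\newcommand{\sm}{\sigma}
\newcommand{\Fl}{\mathrm{Flag}_{\sigma}}
\newcommand{\cro}{\mathrm{cr}}
\newcommand{\inn}{\mathrm{int}}
\newcommand{\di}{\partial_{\infty}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Aop}{\mathcal{A}^{\mathrm{op}}}
\newcommand{\op}{\mathrel{\mathtt{op}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Extending Moebius bijections]{A direct extension of Moebius bijections to symmetric spaces and Euclidean buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
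\maketitle

\textbf{Abstract:} Beyrer proved that a cross ratio preserving bijection between the chamber sets at infinity of two symmetric spaces, or of two thick Euclidean buildings, comes from an isometry, up to rescaling irreducible factors. We give a short proof that uses no earlier rigidity theorem and treats all ranks at once. The bijection has a vector valued derivative with respect to any two base points, and the isometry is found by making this derivative vanish. The proof also shows that one real valued cross ratio suffices for buildings that are not locally compact, and that maps preserving the vector valued cross ratio never require rescaling.

\section{Introduction}

A rank one symmetric space can be recovered from the cross ratio on its ideal boundary \cite{Bourdon}, and so can a geodesically complete tree with at least three ends \cite{Tits,BS}. Beyrer \cite{Beyrer} extended this to higher rank. Let $M$ be a symmetric space of non-compact type or a thick Euclidean building, let $\sm$ be its model chamber at infinity, and let $\Fl(M)$ be the set of its chambers at infinity. Each type $\xi\in\inn(\sm)$ gives a real valued cross ratio $\cro_\xi$ of quadruples of chambers, and these are the components of a vector valued cross ratio $\cro_\sm$.

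A surjection $f:\Fl(M_1)\to\Fl(M_2)$ is a \emph{$\xi_1$-Moebius bijection} if $\cro_{\xi_1}=f^*\cro_{\xi_2}$ for some $\xi_2\in\inn(\sm_2)$. It is a \emph{$\sm$-Moebius bijection} if the two spaces have the same Coxeter complex and $\cro_\sm=f^*\cro_\sm$. An isometry \emph{extends} $f$ if it maps each chamber $x$ onto $f(x)$. In both theorems below, $M_1$ and $M_2$ are two symmetric spaces of non-compact type or two thick Euclidean buildings. The buildings need not be discrete, locally compact or metrically complete.

\begin{thmx}\label{thmA}
Let $\xi_1\in\inn(\sm_1)$ and let $f:\Fl(M_1)\to\Fl(M_2)$ be a $\xi_1$-Moebius bijection. There is a space $\hat M_1$, obtained by rescaling the irreducible factors of $M_1$, such that exactly one isometry $\hat M_1\to M_2$ extends $f$. If $M_1$ is irreducible, one can take $\hat M_1=M_1$.
\end{thmx}

\begin{thmx}\label{thmB}
Every $\sm$-Moebius bijection $\Fl(M_1)\to\Fl(M_2)$ is extended by exactly one isometry $M_1\to M_2$.
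\end{thmx}

These statements contain the two main theorems of \cite{Beyrer}. There the first theorem is restricted to symmetric spaces and locally compact discrete buildings, and the second allows a rescaling when some factor is a cone over a spherical building. The rescaling in Theorem \ref{thmA} cannot be dropped for reducible spaces \cite[Sc.~5.2]{Beyrer}. It is unique if no factor is a cone (Remark \ref{rem cones}).\medskip

The proof in \cite{Beyrer} extends $f$ to the buildings at infinity by \cite{AvM}, splits it into irreducible factors, and then applies one of five rigidity theorems. These are the theorems of Bourdon \cite{Bourdon} for rank one symmetric spaces, of Beyrer and Schroeder \cite{BS} for trees, of Struyve \cite{Struyve} for locally compact discrete buildings, of Tits \cite{Tits} for general Euclidean buildings, and the rigidity of continuous isomorphisms of Tits buildings \cite[Sc.~3.9]{Eberlein} for higher rank symmetric spaces.

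We use none of these results, and no lemma of \cite{Beyrer}. Our only input is the basic structure theory listed in Section \ref{sec prelim}. To $p\in M_1$ and $q\in M_2$ we attach a vector valued function $u_{p,q}$ on chambers, the (logarithmic) derivative of $f$. Its coordinates at a chamber are read off from the panels of that chamber. If $p$ lies in a flat, there is a unique $q$ in the corresponding flat such that $u_{p,q}$ vanishes on the chambers of the flat. It remains to see that $q$ does not depend on the flat. This is the only step in which the two kinds of spaces are treated differently: in a building we prolong a geodesic ray, and in a symmetric space we apply the point reflections at $p$ and $q$ to a maximum of the derivative.\medskip

Sections \ref{sec cr} and \ref{sec vector} define the cross ratios and prove the few formulas we need. Section \ref{sec maps} contains the proofs of the theorems.\medskip

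\textsc{Related Work:} The cross ratios are those of \cite{Beyrer}, where one also finds versions of Lemmas \ref{lem gromov} and \ref{lem panel}. The adjacency criterion in Lemma \ref{lem adjacent} and its consequence, Lemma \ref{lem iso}, are due to Abramenko and Van Maldeghem \cite{AvM}; we include short proofs. Cross ratios on panels go back to Tits \cite{Tits}, and the rank one spaces attached to panels are also central in \cite{Leeb,KW}. Vector valued Busemann functions and Gromov products are standard, see e.g.\ \cite{Sambarino}, and see \cite{Parreau2} for their relation to the trees of panels in type $A_2$. The function $u_{p,q}$ is a higher rank version of the derivative of a Moebius map, as used by Biswas \cite[Sc.~2]{Biswas} for $\mathrm{CAT}(-1)$ spaces. The comparison of a maximum of the derivative with its value at an antipode, which we combine with point reflections in Proposition \ref{prop vanish}, is taken from there. In rank one, Davies \cite{Davies} has treated trees and symmetric spaces together, using the equality case of the Ptolemy inequality and embedded real hyperbolic planes as in \cite{Bourdon}. Bourdon's theorem also covers embeddings into arbitrary $\mathrm{CAT}(-1)$ spaces, which our argument does not.

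\section{Preliminaries}\label{sec prelim}

Throughout, $M$ is a symmetric space of non-compact type or a thick Euclidean building. Euclidean buildings are understood in the sense of \cite{Tits,Parreau,KW} and carry the complete apartment system. \emph{Thick} refers to the building at infinity; in rank one it means that there are at least three ends. A \emph{flat} is a maximal flat, respectively an affine apartment.\medskip

\textsc{The Coxeter complex:} Let $(W,S)$ be the finite Coxeter system of $M$. It acts on a Euclidean space $\am$ of dimension $r=|S|$. The inner unit normals $\alpha_s$, $s\in S$, of the walls of the positive sector form a basis of $\am$ with $\ip{\alpha_s}{\alpha_t}=-\cos(\pi/m_{st})$. The model chamber $\sm$ consists of the unit vectors $\xi$ with $\ip{\xi}{\alpha_s}\geq0$ for all $s$, and $\inn(\sm)$ is given by the strict inequalities. With $w_0$ the longest element of $W$, the opposition involution $\iota=-w_0$ is orthogonal and permutes the $\alpha_s$. We write $\iota\alpha_s=\alpha_{\iota s}$.\medskip

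\textsc{Spherical buildings} \cite{AB}: We regard apartments and panels as sets of chambers. So the \emph{$s$-panel} of a chamber consists of the chamber and its $s$-neighbours, and thickness means that every panel has at least three elements. In rank one there is a single panel. Let $\ell$ be the gallery distance and $N$ its maximum. Chambers at distance $N$ are \emph{opposite}, written $x\op y$. They lie in a unique apartment, the union of the minimal galleries between them. In an apartment, each chamber has exactly one opposite. We use the following facts.
\begin{enumerate}
\item[(S1)] Each panel contains a unique chamber closest to a given chamber $c$, the \emph{gate} of $c$. Its other chambers are one step further from $c$.
\item[(S2)] If $\ell(c,x)<N$, then $x$ is the gate of $c$ in some panel of $x$. If $\ell(c,x)=N-1$, there is only one such panel.
\item[(S3)] If $x\op y$, the $s$-panel $P$ of $x$ and the $\iota s$-panel $Q$ of $y$ are called \emph{opposite}. Each $z\in P$ is opposite to all chambers of $Q$ but one, denoted $z^*$, and $z\mapsto z^*$ is a bijection $P\to Q$.
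\item[(S4)] Every apartment contains a chamber opposite to a given chamber $c$ (namely any of its chambers farthest from $c$).
\item[(S5)] If $c\neq d$, some chamber is opposite to $c$ and not to $d$ (namely the opposite of $c$ in an apartment containing both).
\end{enumerate}

The buildings in the next three lemmas are spherical and thick.

\begin{Lem}\label{lem common}
For chambers $c,d$ and $0\leq k\leq\ell(c,d)$ there is $x\op c$ with $\ell(d,x)=N-k$. In particular, any two chambers have a common opposite.
\end{Lem}

\begin{proof}
For $k=\ell(c,d)$ take the opposite of $c$ in an apartment containing $c$ and $d$. To pass from $k>0$ to $k-1$, take a panel in which $x$ is the gate of $d$, and replace $x$ by a chamber of this panel other than the gates of $c$ and $d$.
\end{proof}

\begin{Lem}\label{lem adjacent}
Distinct chambers $c,d$ are adjacent if and only if there is a third chamber $e$ such that no chamber is opposite to exactly one of $c,d,e$.
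\end{Lem}

\begin{proof}
If $c,d$ lie in a panel, any third chamber of it will do, by (S1).

Suppose that $e$ exists and $\ell(c,d)\geq2$. Choose $x\op c$ with $\ell(d,x)=N-2$. Then $x\op e$. Let $Q$ be a panel in which $x$ is the gate of $d$, and let $y\neq x$ be the gate of $c$ in $Q$. Then $y$ has distance $N-1$ from $c$ and from $d$. So it is not opposite to $e$, and has distance $N-1$ from $e$ too. By (S2), $y$ has a neighbour $z\op d$, and $z\notin Q$ by (S1). Again by (S2), all neighbours of $y$ opposite to $c$ or to $e$ lie in $Q$. Hence $z$ is opposite to $d$ only, a contradiction.
\end{proof}

\begin{Lem}\label{lem iso}
Let $f$ be a bijection between the chamber sets of two buildings such that $x\op y\Leftrightarrow f(x)\op f(y)$. Then the Coxeter systems can be identified so that $f$ is a type preserving isomorphism.
\end{Lem}

\begin{proof}
By Lemma \ref{lem adjacent}, opposition determines adjacency. Hence it determines the apartments, and also the panels, which are the maximal sets of pairwise adjacent chambers.

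Panels $P,Q$ are opposite if and only if each chamber of $P$ has an opposite in $Q$. Indeed, necessity is in (S3). For sufficiency pick opposite chambers $x\in P$, $y\in Q$, and let $x'$ be the gate of $y$ in $P$. Both $Q$ and the panel of $y$ opposite to $P$ contain a chamber opposite to $x'$, so they agree by (S2).

By Lemma \ref{lem common}, two panels have the same type if and only if they have a common opposite panel. Thus $f$ induces a bijection of types. It preserves $m_{st}$, which is the diameter of a residue of type $\{s,t\}$.
\end{proof}

\textsc{Flats and the building at infinity} \cite{Eberlein,KL,Parreau,KW}: The ideal boundary $\di M$ is a thick spherical building of type $(W,S)$ with chamber set $\Fl(M)$. We write $x_\xi$ for the point of type $\xi\in\sm$ in the chamber $x$. The two ends of a geodesic line have types $\xi$ and $\iota\xi$ for some $\xi$. The space $M$ is the product of its irreducible factors, which correspond to the components of the Coxeter diagram. Moreover:
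\begin{enumerate}
\item[(F1)] Flats correspond bijectively to apartments at infinity. Any two points of $M$ lie in a flat, and every point lies in a flat whose apartment contains a prescribed chamber. For $x\op y$ we denote by $A_{xy}$ the flat whose apartment contains $x$ and $y$.
\item[(F2)] If two flats $A,A'$ share a chamber at infinity, then $\inf\{d(a,a')\mid a\in A,\ a'\in A'\}=0$. (In a building they share a sector. In a symmetric space they differ by an element of the horospherical group of the chamber.)
\item[(F3)] Let $P,Q$ be opposite panels. The union of the flats whose apartments meet $P$ and $Q$ is the \emph{parallel set} $Y(P,Q)$. It is convex and splits as $\R^{r-1}\times T$, with $T$ a rank one symmetric space or a tree, and these flats are the products of $\R^{r-1}$ with the lines of $T$. The common face of the chambers of $P$ lies in $\di\R^{r-1}$, and likewise for $Q$. The ends of $T$ correspond bijectively to the chambers $x\in P$: the product of $\R^{r-1}$ with a ray to the end $x$ has the chambers $x$ and $x^*$ in its boundary.
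\item[(F4)] In a Euclidean building, the directions at a point $o$ form a spherical building (possibly not thick), in which the directions of any flat through $o$ form an apartment.
\item[(F5)] For a symmetric space, $\Fl(M)$ is a compact manifold and $x\mapsto x_\xi$ is continuous for the cone topology. The opposite pairs form an open subset of $\Fl(M)^2$ on which the Lie group $G=\mathrm{Iso}_0(M)$ acts transitively, preserving types.
\end{enumerate}
\medskip

\textsc{Busemann functions} \cite[Ch.~II.8]{BH}: Let $\gamma_{o\zeta}$ be the unit speed ray from $o\in M$ to $\zeta\in\di M$. We put $b_\zeta(o,a)=\lim_{t\to\infty}\big(d(o,\gamma(t))-d(a,\gamma(t))\big)$, where $\gamma$ is any ray to $\zeta$. Then $|b_\zeta|\leq d$, $b_\zeta(o,\gamma_{o\zeta}(t))=t$, and the cocycle identity $b_\zeta(o,a)+b_\zeta(a,a')=b_\zeta(o,a')$ holds.

\section{Cross ratios}\label{sec cr}

For $o\in M$, $\xi\in\sm$ and chambers $x,y$, the \emph{Gromov product} is
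\[
(x|y)_{o,\xi}=\lim_{t\to\infty}\Big(t-\tfrac12 d\big(\gamma_{ox_\xi}(t),\gamma_{oy_{\iota\xi}}(t)\big)\Big)\in[0,\infty].
\]
By the triangle inequality the bracket is non-negative and non-decreasing in $t$. So the product is zero exactly if the two rays form a line.

\begin{Lem}\label{lem gromov}
If $x\op y$ and $a\in A_{xy}$, then $2(x|y)_{o,\xi}=b_{x_\xi}(o,a)+b_{y_{\iota\xi}}(o,a)$ for all $\xi\in\sm$. If $x,y$ are not opposite and $\xi\in\inn(\sm)$, then $(x|y)_{o,\xi}=\infty$.
\end{Lem}

\begin{proof}
Put $\zeta=x_\xi$, $\zeta'=y_{\iota\xi}$, $c_t=\gamma_{o\zeta}(t)$ and $c'_t=\gamma_{o\zeta'}(t)$. Let $x\op y$. The inequality ``$\geq$'' follows from $d(c_t,c_t')\leq d(a,c_t)+d(a,c_t')$. Since $a$ lies on a line from $\zeta$ to $\zeta'$, the triangle inequality also gives $b_\zeta(\cdot,a)+b_{\zeta'}(\cdot,a)\geq0$. Hence
\[
d(c_t',c_t)\geq b_\zeta(c_t',a)+b_\zeta(a,c_t)\geq b_{\zeta'}(a,c_t')+b_\zeta(a,c_t)=2t-b_{\zeta'}(o,a)-b_\zeta(o,a),
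\]
which proves ``$\leq$''. In the second case, the two rays stay at bounded distance from two rays in a flat that make an angle $\theta<\pi$. So $d(c_t,c_t')\leq2t\sin(\theta/2)+O(1)$.
\end{proof}

Let $\A$ be the set of quadruples of chambers $(x,y,z,w)$ such that $x\op y$ and $z\op w$, or $x\op w$ and $z\op y$. Let $\Aop$ be the subset where all four relations hold. For $\xi\in\inn(\sm)$ the \emph{cross ratio} $\cro_\xi:\A\to[-\infty,\infty]$ is
\begin{equation}\label{eq cr}
\cro_\xi(x,y,z,w)=-(x|y)_{o,\xi}-(z|w)_{o,\xi}+(x|w)_{o,\xi}+(z|y)_{o,\xi}.
\end{equation}
By Lemma \ref{lem gromov} it is finite exactly on $\Aop$ and does not depend on $o$. On $\Aop$ the formula makes sense for all $\xi\in\sm$.

\begin{Lem}\label{lem continuous}
If $M$ is a symmetric space and $\xi\in\inn(\sm)$, then $(\cdot|\cdot)_{o,\xi}:\Fl(M)^2\to[0,\infty]$ is continuous.
\end{Lem}

\begin{proof}
It is an increasing limit of continuous functions, hence continuous wherever it is infinite. If $x\op y$, then $(gx|gy)_{o,\xi}=(x|y)_{g^{-1}o,\xi}$ is continuous in $g\in G$ by Lemma \ref{lem gromov}, and the map $g\mapsto(gx,gy)$ is open by (F5).
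\end{proof}

\section{Vector valued cross ratios}\label{sec vector}

For every chamber $x$ there is a unique map $B_x:M\times M\to\am$ with
\[
\ip{B_x(o,a)}{\xi}=b_{x_\xi}(o,a)\qquad\text{for all }\xi\in\sm.
\]
Indeed, identify a flat having $x$ at infinity with $\am$ so that $x_\xi$ is the direction $\xi$. On this flat $B_x(o,a)=a-o$ works. For arbitrary $o,a$, (F1), (F2) and the cocycle identity show that $\xi\mapsto b_{x_\xi}(o,a)$ is a limit of sums of two such linear functions, and so is linear. As $\sm$ spans $\am$, the map $B_x$ is unique, Lipschitz and a cocycle.

If $a,a'$ lie in a flat whose apartment contains $x$, an $s$-neighbour $x'$ of $x$ and a chamber $y\op x$, then
\begin{equation}\label{eq flat}
B_{x'}(a,a')=sB_x(a,a'),\qquad \iota B_y(a,a')=-B_x(a,a'),
\end{equation}
because $x'_\xi$ and $y_{\iota\xi}$ are the directions $s\xi$ and $-\xi$.

For $x\op y$ and any $a\in A_{xy}$ put
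\[
(x|y)_o=\tfrac12\big(B_x(o,a)+\iota B_y(o,a)\big)\in\am .
\]
Lemma \ref{lem gromov} says that $\ip{(x|y)_o}{\xi}=(x|y)_{o,\xi}$ for all $\xi\in\sm$. Using these vectors in \eqref{eq cr} defines $\cro_\sm:\Aop\to\am$, and $\ip{\cro_\sm}{\xi}=\cro_\xi$ for all $\xi\in\sm$. On $\A\setminus\Aop$ one gives $\cro_\sm$ the common infinite value of the $\cro_\xi$, $\xi\in\inn(\sm)$. This is the vector valued cross ratio of \cite{Beyrer}.

If $x,x'$ are $s$-neighbours, then $x_\xi=x'_\xi$ for $\xi\in\sm\cap\alpha_s^\perp$, and these $\xi$ span $\alpha_s^\perp$. Therefore
\begin{equation}\label{eq parallel}
(x|y)_o-(x'|y)_o\in\R\alpha_s\qquad\text{whenever }y\op x,x'.
\end{equation}

\subsection*{Cross ratios on panels}
For distinct chambers $x,x'$ of an $s$-panel $P$ put
\[
[x|x']_o=\tfrac12\ip{B_x(o,a)+B_{x'}(o,a)}{\alpha_s}\in\R,
\]
where $a$ lies in a flat having $x$ and $x'$ at infinity. The right side is Lipschitz in $a$, and by \eqref{eq flat} it is constant on each such flat. By (F2) it is therefore independent of all choices. It is symmetric in $x,x'$, and it vanishes if $o$ lies in such a flat. For $x,y,z,w\in P$ with $\{x,z\}\cap\{y,w\}=\emptyset$ put
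\[
\cro_P(x,y,z,w)=-[x|y]_o-[z|w]_o+[x|w]_o+[z|y]_o .
\]
By the cocycle identity this does not depend on $o$.

\begin{Lem}\label{lem panel}
Let $P$ be an $s$-panel, $Q$ an opposite panel and $o\in Y(P,Q)$. For distinct $x,y\in P$ we have $(x|y^*)_o=[x|y]_o\,\alpha_s$ and $[x^*|y^*]_o=[x|y]_o$. Consequently
\begin{align*}
\cro_\sm(x,y^*,z,w^*)&=\cro_P(x,y,z,w)\,\alpha_s,\\
\cro_Q(x^*,y^*,z^*,w^*)&=\cro_P(x,y,z,w).
\end{align*}
\end{Lem}

\begin{proof}
Write $Y(P,Q)=\alpha_s^\perp\times T$ as in (F3), so that the point of type $\xi$ in the common face of $P$ is the direction $\xi$. Let $\xi=\xi_0+c\alpha_s\in\sm$ with $\xi_0\perp\alpha_s$. The rays to $x_\xi$ and to $x^*_{\iota\xi}$ are $t\mapsto(v+t\xi_0,\gamma(ct))$ and $t\mapsto(v-t\xi_0,\gamma(ct))$, where $\gamma$ is a ray in $T$ to the end $x$. So for $o=(v,e)$ and $a=(v',e')$, with $b^T$ the Busemann function of $T$,
\[
B_x(o,a)=v'-v+b^T_x(e,e')\alpha_s,\qquad \iota B_{x^*}(o,a)=v-v'+b^T_x(e,e')\alpha_s .
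\]
Choose $e'$ on the line between the ends $x$ and $y$. Then $a$ lies in a flat having $x,y,x^*,y^*$ at infinity. With $\beta=\frac12(b^T_x(e,e')+b^T_y(e,e'))$, the definitions give $(x|y^*)_o=\beta\alpha_s$ and $[x|y]_o=[x^*|y^*]_o=\beta$.
\end{proof}

\section{Cross ratio preserving maps}\label{sec maps}

Fix a $\xi_1$-Moebius bijection $f:\Fl(M_1)\to\Fl(M_2)$. Explicitly, $f$ is surjective, maps $\A(M_1)$ into $\A(M_2)$, and satisfies $\cro_{\xi_1}=f^*\cro_{\xi_2}$ on $\A(M_1)$, where $\xi_i\in\inn(\sm_i)$.

\begin{Lem}
The map $f$ is bijective, and $x\op y\Leftrightarrow f(x)\op f(y)$.
\end{Lem}

\begin{proof}
If $x\op y$, then $\cro_{\xi_1}(x,y,x,y)$ is finite, so $f(x)\op f(y)$. Conversely let $f(x)\op f(y)$. Choose $w\op x$ and then $z\op y,w$. The quadruple $(x,y,z,w)$ lies in $\A$ and its image lies in $\Aop$. So its cross ratio is finite, and $x\op y$. Injectivity now follows from (S5).
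\end{proof}

By Lemma \ref{lem iso} we may \textbf{identify the two buildings at infinity by $f$}. We write $\Fl$ for the common chamber set, and identify the two spaces $\am$ isometrically by matching the vectors $\alpha_s$. The letters $p,p'$ denote points of $M_1$ and $q,q'$ points of $M_2$, so base points indicate in which space a quantity is computed. For cross ratios we use a superscript.

\subsection{The derivative}
Put $\mu_s=\ip{\xi_1}{\alpha_s}/\ip{\xi_2}{\alpha_s}>0$. Since $\ip{\cro^1_\sm}{\xi_1}=\ip{\cro^2_\sm}{\xi_2}$, Lemma \ref{lem panel} gives
\[
\cro^2_P=\mu_s\,\cro^1_P\qquad\text{for every $s$-panel }P.
\]
Call $s$ \emph{active} if $\cro_P^1$ is not identically zero for some $s$-panel $P$. In that case the last identity of Lemma \ref{lem panel} shows that $\iota s$ is active and $\mu_{\iota s}=\mu_s$.

\begin{Def}
A \emph{weight} is a family $(\lambda_s)_{s\in S}$ of positive numbers with $\lambda_{\iota s}=\lambda_s$ for all $s$ and $\lambda_s=\mu_s$ for all active $s$. It defines a linear map $\Lambda:\am\to\am$ by $\ip{\Lambda v}{\alpha_s}=\lambda_s\ip{v}{\alpha_s}$.
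\end{Def}

Thus weights exist, and their values on the inactive orbits $\{s,\iota s\}$ are arbitrary. For every weight, $\Lambda$ commutes with $\iota$, and $\cro_P^2=\lambda_s\cro_P^1$ for all $s$ and all $s$-panels $P$.

\begin{Prop}\label{prop derivative}
Fix a weight. For $p\in M_1$ and $q\in M_2$ there is a unique map $u_{p,q}:\Fl\to\am$ such that
\begin{equation}\label{eq D1}
[x|x']_q-\lambda_s[x|x']_p=\ip{u_{p,q}(x)+u_{p,q}(x')}{\alpha_s}
\end{equation}
for all $s$ and all $s$-neighbours $x,x'$. It satisfies
\begin{align}
u_{p,q}(x)-u_{p',q'}(x)&=\tfrac12\big(B_x(q,q')-\Lambda B_x(p,p')\big),\label{eq D2}\\
(x|y)_q-\Lambda(x|y)_p&=u_{p,q}(x)+\iota u_{p,q}(y)\qquad\text{for }x\op y.\label{eq D3}
\end{align}
\end{Prop}

\begin{proof}
Let $D(x,x')$ be the left side of \eqref{eq D1}. If $x,x',x''$ are distinct chambers of an $s$-panel $P$, then \eqref{eq D1} forces
\[
\ip{u_{p,q}(x)}{\alpha_s}=\tfrac12\big(D(x,x')+D(x,x'')-D(x',x'')\big).
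\]
Because $\cro^2_P=\lambda_s\cro^1_P$, the right side does not change when one of $x',x''$ is replaced. So it depends only on $x$ and $s$. As the $\alpha_s$ form a basis, this defines $u_{p,q}(x)$, and \eqref{eq D1} holds. Inserting $[x|x']_o-[x|x']_{o'}=\frac12\ip{B_x(o,o')+B_{x'}(o,o')}{\alpha_s}$ in the formula gives \eqref{eq D2}.

By \eqref{eq D2} and $\Lambda\iota=\iota\Lambda$, both sides of \eqref{eq D3} change by the same amount when $p$ and $q$ are moved. So we may assume that $p$ and $q$ lie in the flats $A_{xy}$ of $M_1$ and $M_2$, and then the left side is zero. Write $u=u_{p,q}$ and fix $s$. Let $P$ be the $s$-panel of $x$, $Q$ the $\iota s$-panel of $y$, and $x'$ the $s$-neighbour of $x$ in the apartment of $x$ and $y$. Then $y=(x')^*$. By Lemma \ref{lem panel} the bijection $*:P\to Q$ preserves $D$, so $\ip{u(y)}{\alpha_{\iota s}}=\ip{u(x')}{\alpha_s}$. Therefore
\[
\ip{u(x)+\iota u(y)}{\alpha_s}=\ip{u(x)+u(x')}{\alpha_s}=D(x,x')=0,
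\]
since $p$ and $q$ lie in flats having $x$ and $x'$ at infinity.
\end{proof}

\subsection{Rescaling the factors}

\begin{Lem}\label{lem scale}
In each component of the Coxeter diagram, either no type is active, or all types are active and $\mu_s$ is constant.
\end{Lem}

\begin{proof}
Let $t$ be active and let $s$ be joined to $t$, so that $\ip{\alpha_t}{\alpha_s}\neq0$. For every weight, \eqref{eq D3} gives $\cro^2_\sm=\Lambda\cro_\sm^1$ on $\Aop$. Evaluate this, by Lemma \ref{lem panel}, on a quadruple coming from a non-zero cross ratio in a $t$-panel. The result is $\lambda_t\alpha_t=\Lambda\alpha_t$, and pairing with $\alpha_s$ gives $\lambda_t=\lambda_s$. As this holds for every weight, $\lambda_s$ cannot be chosen freely. Hence $s$ is active and $\mu_s=\mu_t$.
\end{proof}

Now take the weight with $\lambda_s=1$ for inactive $s$. It is constant on each component. Let $\hat M_1$ be obtained by multiplying the metric of each irreducible factor of $M_1$ by the corresponding constant. This changes neither the flats nor the building at infinity, and it replaces $B_x$ by $\Lambda B_x$. So it replaces $(x|y)_p$ by $\Lambda(x|y)_p$, and $[x|x']_p$ by $\lambda_s[x|x']_p$ on $s$-panels. From now on we compute in $\hat M_1$. Then \textbf{equations \eqref{eq D1}--\eqref{eq D3} hold with $\lambda_s=1$ and $\Lambda=\mathrm{id}$}, and they are all that we will use about $f$.

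\subsection{Extension to a flat}

\begin{Lem}\label{lem flat}
Let $\Sigma$ be an apartment at infinity, with flats $A_1\subset\hat M_1$ and $A_2\subset M_2$. For each $p\in A_1$ there is a unique $q=F_\Sigma(p)\in A_2$ such that $u_{p,q}=0$ on $\Sigma$. The map $F_\Sigma$ is an isometry of $A_1$ onto $A_2$ that induces the identity on $\Sigma$.
\end{Lem}

\begin{proof}
Let $p\in A_1$, $q\in A_2$, $u=u_{p,q}$, and let $x,x'\in\Sigma$ be $s$-neighbours. By \eqref{eq D1}, $u(x)+u(x')$ is orthogonal to $\alpha_s$. By \eqref{eq D3} and \eqref{eq parallel}, applied with a common opposite of $x$ and $x'$, the difference $u(x)-u(x')$ is a multiple of $\alpha_s$. Together these say that $u(x')=s\,u(x)$. So if $u$ vanishes at one chamber of $\Sigma$, it vanishes on $\Sigma$.

Fix $x\in\Sigma$ and identify both flats with $\am$ so that $x_\xi$ is the direction $\xi$. Then \eqref{eq D2} reads $u_{p,q}(x)=u_{0,0}(x)+\frac12(p-q)$. Hence $F_\Sigma$ is the translation by $2u_{0,0}(x)$.
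\end{proof}

\subsection{Extension to the whole space}
Let $\eta\in\inn(\sm)$ be the unit vector for which all $\ip{\eta}{\alpha_s}$ are equal. Then $\iota\eta=\eta$.

\begin{Prop}\label{prop vanish}
If $q=F_\Sigma(p)$, then $\ip{u_{p,q}(z)}{\eta}=0$ for all $z\in\Fl$.
\end{Prop}

\begin{proof}
Put $h=\ip{u_{p,q}}{\eta}$. Then $h=0$ on $\Sigma$, and by \eqref{eq D3}
\begin{equation}\label{eq h}
(x|y)_{q,\eta}=(x|y)_{p,\eta}+h(x)+h(y)\qquad\text{for all }x,y\in\Fl,
\end{equation}
both sides being infinite unless $x\op y$. We use only these two properties and the fact that $p,q$ lie in the flats $A_1,A_2$ of $\Sigma$. The situation is thus symmetric under exchanging the two spaces and replacing $h$ by $-h$.\smallskip

\emph{Euclidean buildings.} Let $z\in\Fl$. By (F4) and (S4), some ray in $A_1$ makes the angle $\pi$ with $\gamma_{pz_\eta}$ at $p$. The two rays form a line, so the new ray ends at $x_\eta$ for some $x\in\Sigma$, and $(z|x)_{p,\eta}=0$. Now \eqref{eq h} gives $h(z)=(z|x)_{q,\eta}\geq0$. By symmetry $h(z)\leq0$.\smallskip

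\emph{Symmetric spaces.} We first check that $h$ is continuous on $\Fl(\hat M_1)$. Let $z_n\to z$ there. It suffices to treat subsequences that also converge in $\Fl(M_2)$, say to $z'$. For every $y\op z$, Lemma \ref{lem continuous} and \eqref{eq h} give
\[
\lim_{n\to\infty}h(z_n)=(z'|y)_{q,\eta}-(z|y)_{p,\eta}-h(y).
\]
This is finite when $y$ is a common opposite of $z$ and $z'$, hence for all $y\op z$. By (S5) we get $z'=z$, and so the limit is $h(z)$.

Thus $|h|$ attains its maximum $m$ at some chamber $z$, and by symmetry we may assume $h(z)=m$. Let $R_p,R_q$ be the point reflections at $p,q$. They send points of type $\eta$ to points of type $\iota\eta=\eta$, so they preserve $(\cdot|\cdot)_{p,\eta}$ and $(\cdot|\cdot)_{q,\eta}$ respectively. For $\bar z=R_qz$, equation \eqref{eq h} reads
\[
0=(z|\bar z)_{p,\eta}+\big(m+h(\bar z)\big).
\]
Both summands are non-negative. Hence $h(\bar z)=-m$ and $\bar z=R_pz$. By (S4) choose $x\in\Sigma$ with $x\op z$. Both reflections send $x$ to its opposite $\bar x$ in $\Sigma$. Therefore
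\[
m=(z|x)_{q,\eta}-(z|x)_{p,\eta}=(\bar z|\bar x)_{q,\eta}-(\bar z|\bar x)_{p,\eta}=-m,
\]
and $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
For each $p\in\hat M_1$ there is at most one $q\in M_2$ with $\ip{u_{p,q}}{\eta}\equiv0$. Indeed, if $q'$ is another one, then $\ip{B_x(q,q')}{\eta}=0$ for all $x$ by \eqref{eq D2}. In a flat through $q$ and $q'$ this says that $q'-q$ is orthogonal to the orbit $W\eta$. The orbit spans $\am$, because $\eta-s\eta$ is a non-zero multiple of $\alpha_s$. So $q=q'$.

By Proposition \ref{prop vanish}, the maps $F_\Sigma$ therefore agree on overlaps and define a map $F:\hat M_1\to M_2$. Any two points of $\hat M_1$ lie in a flat, so $F$ preserves distances. Every point of $M_2$ lies in a flat, so $F$ is onto. By Lemma \ref{lem flat} it extends $f$.

If $F':\hat M_1\to M_2$ is any isometry extending $f$, then $[x|x']_{F'(p)}=[x|x']_p$ for all neighbours $x,x'$. So $u_{p,F'(p)}\equiv0$ by the uniqueness in Proposition \ref{prop derivative}, and $F'(p)=F(p)$.

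Finally let $M_1$ be irreducible. If no type is active, we have not rescaled. Otherwise Lemma \ref{lem scale} gives $\xi_1=\mu\xi_2$, where $\mu$ is the scaling factor. Both $\xi_i$ are unit vectors, so $\mu=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
A $\sm$-Moebius bijection is a $\xi_1$-Moebius bijection with $\xi_1=\xi_2=\eta$. All numbers $\ip{\eta}{\alpha_s}$ are equal, so $\mu_s=1$ for every $s$, however $f$ permutes the types. Hence $\hat M_1=M_1$ in the proof above.
\end{proof}

\begin{Remark}\label{rem cones}
On a factor with active types, the scaling constant in Theorem \ref{thmA} is forced by $\cro_P^2=\mu_s\cro_P^1$. A factor $E$ without active types is a cone. To see this, run the construction for the identity of $\Fl(E)$ with the constant weight $\frac12$ in place of $1$. It gives a homothety of $E$ of ratio $\frac12$ that preserves every flat. This map has a fixed point in every flat, and at most one fixed point in $E$. So all flats pass through one point, which means that $E$ is the Euclidean cone over its building at infinity. In particular, $\hat M_1$ is determined by $f$ if no factor is such a cone.
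\end{Remark}

\end{document}
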